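\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{ques}{Question}
\newtheorem{innerthm}{Theorem}
\newenvironment{thmn}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\Conj}{Conj}
\DeclareMathOperator{\Tconj}{Tconj}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rank}{rank}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
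\newcommand{\n}{\mathfrak{n}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Enil}{E_{\mathrm{nil}}}
\newcommand{\Evn}{E_{\mathrm{vn}}}

\begin{document}
\title{\textbf{Asymptotically Optimal Bounds for Twisted Conjugacy\\ Separability of Virtually Nilpotent Groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Der\'e and Pengitore showed that twisted conjugacy classes of a finitely generated virtually nilpotent group can be separated in finite quotients of polynomial order. We prove this with explicit exponents, read off from the lower central series, and show that these exponents are asymptotically optimal. In particular, for every $c\geq 2$ the extremal degree of conjugacy separability among virtually nilpotent groups of class at most $c$ and Hirsch length at most $h$ is $(1+o(1))(c-1)h^2/2$ as $h\to\infty$. We also show that the conjugacy separability function of a two step nilpotent group need not be equivalent to a power of $n$, that it is not a commensurability invariant, and that computing its degree is at least as hard as Hilbert's tenth problem over $\Q$.
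\end{abstract}

\section{Introduction}

An automorphism $\varphi$ of a group $G$ determines an action of $G$ on itself by $z\cdot x=z\,x\,\varphi(z)^{-1}$. The orbit of $x$ is its \emph{$\varphi$-twisted conjugacy class} $[x]_\varphi$, which for $\varphi=\id$ is the conjugacy class $[x]$. The group is \emph{twisted conjugacy separable} if every relation $y\notin[x]_\varphi$ remains visible in some finite quotient. Twisted classes come from fixed point theory, and they also appear as soon as one studies ordinary conjugacy in a finite extension. Blackburn \cite{Blackburn} proved that finitely generated nilpotent groups are conjugacy separable, and Fel'shtyn and Troitsky \cite{FT} proved that virtually polycyclic groups are twisted conjugacy separable.

This article concerns the order of the finite quotient. Fix a finite generating subset $S$ of $G$. The order needed to separate $[x]_\varphi$ from any element of length at most $n$ outside it is denoted by $\Conj^\varphi_{G,x,S}(n)$. Taking the maximum over $\|x\|_S\le n$ gives $\Conj^\varphi_{G,S}(n)$, and taking a further maximum over automorphisms of norm $\|\varphi\|_S\le n$ gives $\Tconj_{G,S}(n)$. The function $\Conj_{G,S}=\Conj^{\id}_{G,S}$ is due to Lawton, Louder and McReynolds \cite{LLM}, and the twisted versions to Der\'e and Pengitore \cite{DP}.

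Following work of Pengitore \cite{Pengitore} on ordinary conjugacy, the main theorem of \cite{DP} states that a torsion free, finitely generated nilpotent group $N$ satisfies
\[
\Conj^\varphi_{N,x,S}(n)\preceq \|\varphi\|_S^{k_1}\,\|x\|_S^{k_2}\,n^{k_3}
\]
for some $k_1,k_2,k_3$. These exponents come out of an induction and are not made explicit. The best estimate known to us is the recent one of Der\'e and Vandeputte \cite{DV}, which treats $\varphi=\id$. If $N$ has class $c\geq 2$, and $h(\cdot)$ denotes Hirsch length, they bound $\Conj_{N,S}$ by a polynomial of degree
\begin{equation}\label{eq:DV}
(c-1)\;h([N,N])\;\bigl(h(N)-h(Z(N))+1\bigr).
\end{equation}
For $c=2$ they obtain a finer bound and prove it optimal. Our purpose is to find the right exponents in higher class, for twisted classes, and for finite extensions.

We write $f\preceq g$ if $f(n)\le C\,g(Cn)$ for some $C\in\N$ and all $n$, and $f\approx g$ if $f\preceq g\preceq f$. Let $G$ be an infinite, finitely generated virtually nilpotent group, and let $\n$ be the rational Lie algebra of a torsion free nilpotent subgroup of finite index. We call the dimension $h$ and the class $c$ of $\n$ the Hirsch length and the class of $G$. The \emph{weights} $w_1\le\dots\le w_h$ of $G$ are obtained by listing each $i$ exactly $\dim\gamma_i(\n)/\gamma_{i+1}(\n)$ times. Put
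\[
d=\sum_{j=1}^h w_j,\qquad e=\sum_{j\le h/2}(w_{h+1-j}-w_j).
\]
Thus $d$ is the degree of polynomial growth of $G$, and $e$ is the difference between the upper and the lower half of the weights. With the convention that $\|1\|_S$ is read as $1$ in all estimates, set
\[
\Delta(\varphi,x)=\min\bigl\{\|\varphi\|_S^{d}\,\|x\|_S^{e},\ (\|\varphi\|_S+\|x\|_S)^d\bigr\}.
\]

Our first result makes $k_1$ and $k_2$ explicit and replaces $n^{k_3}$ by a power of a logarithm.

\begin{thmn}{\ref{thm:nil}}
Let $N$ be an infinite, finitely generated nilpotent group with a finite generating subset $S$, and let $m=h-h(Z(N))+1$. There is a constant $C$ such that for all $\varphi\in\Aut(N)$, $x\in N$ and $n\in\N$,
\[
\Conj^\varphi_{N,x,S}(n)\le C\max\bigl\{\Delta(\varphi,x),\ \log(n+\|x\|_S+\|\varphi\|_S)\bigr\}^{m}.
\]
Hence $\Tconj_{N,S}(n)\preceq n^{dm}$, and if $c\geq 2$, then $\Conj^\varphi_{N,S}(n)\preceq n^{em}$ for every $\varphi$.
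\end{thmn}

The degree $em$ never exceeds \eqref{eq:DV}, and it is strictly smaller for every group of class at least $3$ (Lemma \ref{lem:weights}). For groups of maximal class, for instance, $h(h-2)^2$ drops to at most $h^3/4$. The logarithmic term is needed: for the Heisenberg group $H_3(\Z)$ with $\varphi=\id$ and $x=1$, the bound $(\log n)^3$ is attained \cite{BouRabee}. We borrow the twisted determinant from \cite{DP}, and the passage to Lie rings and the factor $m$ from \cite{DV}. The gain comes from bounding the entire twisted determinant by a single minor of a matrix.

In \cite{DP}, passing to a finite extension multiplies the exponents by the square of the index. We show that they do not depend on the index.

\begin{thmn}{\ref{thm:virt}}
Let $G$ be an infinite, finitely generated virtually nilpotent group with a finite generating subset $S$. There is a constant $C$ such that for all $\varphi\in\Aut(G)$, $x\in G$ and $n\in\N$,
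\[
\Conj^\varphi_{G,x,S}(n)\le C\bigl(\Delta(\varphi,x)\,\log(n+\|x\|_S+\|\varphi\|_S)\bigr)^{h}.
\]
Hence $\Tconj_{G,S}(n)\preceq (n^{d}\log 2n)^h$, and $\Conj^\varphi_{G,S}(n)\preceq (n^{e}\log 2n)^h$ for every $\varphi$.
\end{thmn}

These bounds are asymptotically attained, already for $\varphi=\id$. Call $\limsup_n \log\Conj_{G,S}(n)/\log n$ the \emph{degree} of $G$. Let $\Evn(c,h)$ be the supremum of the degrees of finitely generated virtually nilpotent groups of class at most $c$ and Hirsch length at most $h$. Let $\Enil(c,h)$ be the same supremum over torsion free nilpotent groups.

\begin{thmn}{\ref{thm:optimal}}
\leavevmode
\begin{enumerate}
\item[(i)] For every $c\geq 2$, we have $\Evn(c,h)=(1+o(1))\,\frac{c-1}{2}\,h^2$ as $h\to\infty$.
\item[(ii)] For every $c\geq 4$, we have $(1-o(1))\,\frac{c-3}{2}\,h^2\le\Enil(c,h)\le\frac{c-2}{2}\,h^2+h$ as $h\to\infty$.
\item[(iii)] For all $3\le c\le h$, we have $22^{-3}\,c\,h^2\le\Enil(c,h)\le\Evn(c,h)\le \frac12\,c\,h^2$.
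\item[(iv)] For every $\varepsilon>0$, some torsion free, finitely generated nilpotent group $N$ satisfies $n^{(1-\varepsilon)dh}\preceq\Conj_{N,S}(n)$, where $d$ and $h$ are the invariants of $N$.
\end{enumerate}
\end{thmn}

Since $em\le dm\le dh$, part (iv) shows that none of the degrees $em$, $dm$, $eh$, $dh$ above can be multiplied by a universal constant smaller than $1$. By (iii), the best bound in terms of the Hirsch length alone has degree of order $h^3$. For nilpotent groups of one fixed class $c\geq 3$ we do not determine the leading constant; see Section \ref{sec:questions}.

One would also like an exact formula for each group. The formula proposed in \cite[Conj.~1]{DP} is ruled out by the examples of \cite{DV}. Our next result shows that no formula of the shape $n^\alpha$ can hold in general.

\begin{thmn}{\ref{thm:wild}}
\leavevmode
\begin{enumerate}
\item[(i)] There is a torsion free, finitely generated nilpotent group $N$ of class $2$ such that $\Conj_{N,S}(n)\not\approx n^a(\log 2n)^b$ for all real $a,b$.
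\item[(ii)] From a polynomial $g$ with integer coefficients one can compute a finite presentation of a torsion free nilpotent group $N$ of class $2$, and integers $\alpha>2\gamma>0$, such that $\Conj_{N,S}(n)\approx n^\alpha$ if $g$ has a rational zero and $\Conj_{N,S}(n)\preceq n^\gamma$ otherwise.
\end{enumerate}
\end{thmn}

A negative solution of Hilbert's tenth problem over $\Q$ is given in the preprint \cite{OpenAI}. Granting it, part (ii) implies that no algorithm computes the degree of a two step nilpotent group. The theorem itself is unconditional. A different link between two step groups and Diophantine problems was found by Der\'e and Vandermeersch \cite{DVm} for conjugator length.

Finally, Theorem \ref{thm:heis} uses powers of $H_3(\Z)$ to disprove the inequality $\Conj^\varphi_{N,S}\preceq\Conj_{N,S}$ of \cite[Conj.~2]{DP}. It also shows that $\Conj_{N,S}$ is not a commensurability invariant of nilpotent groups, and therefore not a quasi-isometry invariant. This answers \cite[Question~2]{DP} and a question of \cite{DFP} for nilpotent groups. For virtually abelian groups, see \cite{DVab}.

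\section{Background}

We write $[x,y]=xyx^{-1}y^{-1}$, $\Inn(x)(y)=xyx^{-1}$ and $\varphi_x=\Inn(x)\circ\varphi$, so that $[x]_\varphi=[1]_{\varphi_x}\,x$. As in \cite{DP}, an \emph{$\mathcal F$-group} is a torsion free, finitely generated nilpotent group. For a vector or matrix $v$, we let $|v|$ be the largest absolute value of an entry. The letter $C$ denotes constants that depend only on the group and on fixed choices of generators and bases. Its value may change from line to line.

\subsection{Separability functions}

Let $\|x\|_S$ be the word length of $x$, and let $\|\varphi\|_S=\max_{s\in S}\|\varphi(s)\|_S$. A quotient $\pi\colon G\to Q$ \emph{separates} $y$ from a subset $X$ if $\pi(y)\notin\pi(X)$. We let $\D_G(X,y)$ be the least order of such a finite quotient, and define
\[
\Conj^\varphi_{G,x,S}(n)=\max\{\D_G([x]_\varphi,y) : \|y\|_S\le n,\ y\notin[x]_\varphi\}.
\]
The other functions are obtained from this one as in the introduction. Up to $\approx$ they do not depend on $S$ \cite{DP}. We will use Chebyshev's estimate in the following form: for every integer $\nu\neq0$ there is a prime $q\le C\log(2+|\nu|)$ that does not divide $\nu$.

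\subsection{Nilpotent groups and Lie rings}\label{sec:lie}

Let $G$ be an infinite, finitely generated virtually nilpotent group.

\begin{lemma}\label{lem:weights}
If $I,J\subseteq\{1,\dots,h\}$ have the same size, then $\sum_{i\in I}w_i-\sum_{j\in J}w_j\le e$. Moreover,
\[
e\le\tfrac12(c-1)h,\qquad e\le\tfrac14h^2,\qquad e\le d-h\le(c-1)\dim[\n,\n],
\]
and the last inequality is strict if $c\geq 3$.
\end{lemma}
\begin{proof}
After cancelling common indices we have $|I|=|J|\le h/2$, and the first claim follows. Consecutive weights differ by at most $1$, so the $j$-th term of $e$ is at most each of $c-1$, $h+1-2j$ and $w_{h+1-j}-1$. Summing gives the three bounds on $e$. Finally, $d-h=\sum_j(w_j-1)$ has $\dim[\n,\n]$ nonzero terms. Each is at most $c-1$, and for $c\geq3$ one of them equals $1<c-1$.
\end{proof}

Choose a characteristic $\mathcal F$-subgroup $N_0$ of finite index in $G$, with Lie algebra $\n$. Under $\log$, its product becomes the Baker--Campbell--Hausdorff product, which can be written as a finite sum
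\begin{equation}\label{eq:BCH}
a*b=a+b+\sum q_{a_1,\dots,a_k}\,\ad(a_1)\cdots\ad(a_k)[a,b],\qquad k\geq 0,\quad a_i\in\{a,b\}.
\end{equation}
The coefficients are universal rational numbers. Let $\kappa$ be a common denominator. The $\Z$-span $L'$ of $\log N_0$ is a lattice in $\n$, and $tL'\subseteq\log N_0$ for some $t\geq1$ \cite[Ch.~6]{Segal}. Replacing $t$ by a multiple, we may assume that $L=tL'$ satisfies $[L,L]\subseteq\kappa L$.

Then $*$ is given on $L$ by polynomials with integer coefficients, and $\Gamma=\exp L$ is a characteristic subgroup of finite index in $G$. We identify $\Gamma$ with $(L,*)$. Every automorphism of $G$ restricts to an automorphism of the Lie ring $L$. For $k\geq 1$, reduction modulo $k$ is a group morphism $(L,*)\to(L/kL,*)$. Hence $kL$ is a characteristic subgroup of $G$ of index $[G:\Gamma]\,k^h$, and its cosets in $\Gamma$ are its additive cosets.

Let $L_i=L\cap\gamma_i(\n)$. Fix a basis $b_1,\dots,b_h$ of $L$ such that $L_i$ is spanned by the $b_j$ with $w_j\geq i$. We use two standard facts on word length \cite{Guivarch,Osin}. First, the coordinates of $u\in L$ satisfy
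\begin{equation}\label{eq:box}
|u_j|\le C\,\|u\|_S^{w_j}.
\end{equation}
Second, if $F$ is a finitely generated nilpotent group and a positive power of $g\in F$ lies in $\gamma_k(F)$, then $g^n$ has length $O(n^{1/k})$.

\section{Twisted Determinants and Congruence Quotients}

In this section we find a modulus $k$ for which $L/kL$ separates a given element from a twisted class. Let $\psi$ be an automorphism of the Lie ring $L$, and put
\[
A=1-\psi,\qquad \tau_\psi(u)=u*\psi(u)^{-1}.
\]
Thus $\tau_\psi(L)$ is the $\psi$-twisted class of the identity of $\Gamma$. The first lemma compares $\tau_\psi$ with the linear map $A$. For commutators, a similar comparison appears in \cite{DV}.

\begin{lemma}\label{lem:linear}
Let $u\in L$, $v\in L_i$ and $k\geq0$. Then $\tau_\psi(u)\in v+L_{i+1}+kL$ if and only if $Au\in v+L_{i+1}+kL$.
\end{lemma}
\begin{proof}
Apply \eqref{eq:BCH} with $a=u$ and $b=-\psi(u)=Au-u$. Since $[a,b]=\ad(u)Au$, we get $\tau_\psi(u)=(1+T)Au$, where $T=\sum q_{a_1,\dots,a_l}\ad(a_1)\cdots\ad(a_l)\ad(u)$. As $[L,L]\subseteq\kappa L$, the map $T$ sends each $L_j$ into $L_{j+1}$. So $1+T$ is an additive automorphism of $L$, and both it and its inverse preserve the coset $v+L_{i+1}+kL$.
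\end{proof}

\begin{defn}
Let $\Lambda_i$ be the image of $AL\cap L_i$ in $V_i=L_i/L_{i+1}$, and let $\delta_i$ be the order of the torsion subgroup of $V_i/\Lambda_i$. The \emph{twisted determinant} of $\psi$ is $D_\psi=\delta_1\cdots\delta_c$.
\end{defn}

By Lemma \ref{lem:linear}, this is the twisted determinant of \cite{DP}, taken along the isolators of the lower central series. It depends only on the conjugacy class of $\psi$ in $\Aut(L)$.

\begin{lemma}\label{lem:torsion}
For every $i$, the order of the torsion subgroup of $B_i=L/(AL+L_{i+1})$ divides $D_\psi$.
\end{lemma}
\begin{proof}
The images of $L_1,\dots,L_{i+1}$ filter $B_i$ with factors $V_j/\Lambda_j$ for $j\le i$. The factors of the induced filtration of the torsion subgroup embed in the torsion subgroups of these groups.
\end{proof}

\begin{prop}\label{prop:modulus}
Let $y\in L\setminus\tau_\psi(L)$. There is an integer $\nu\neq0$ with $|\nu|\le(2+|y|+|\psi|)^C$ such that
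\[
y\notin\tau_\psi(L)+qD_\psi L
\]
for every prime $q$ that does not divide $\nu$.
\end{prop}
\begin{proof}
Call a number or vector \emph{small} if its size is at most $(2+|y|+|\psi|)^C$.

Suppose that $y$ is $\psi$-twisted conjugate to a small $v\in L_i$, as is the case for $i=1$, and that $v\in AL+L_{i+1}$. Then the linear system $Au\equiv v \bmod L_{i+1}$ has an integer solution. By Cramer's rule it has a small real solution, and its homogeneous solutions are spanned over $\R$ by at most $h$ small integer vectors. Subtracting a suitable integer combination of these from an integer solution gives a small integer solution $u$. By Lemma \ref{lem:linear}, $\tau_\psi(u)\equiv v\bmod L_{i+1}$. Hence the twisted conjugate $u^{-1}*v*\psi(u)$ lies in $L_{i+1}$, and it is small.

Since $y\notin\tau_\psi(L)$, this process cannot reach $L_{c+1}=0$. So for some $i\le c$, the element $y$ is twisted conjugate to a small $v\in L_i$ whose image $\bar v$ in $B_i$ is nonzero. Now suppose that $y\in\tau_\psi(L)+kL$. This set is the preimage of a twisted class of $L/kL$, so it contains $v$ as well. Lemma \ref{lem:linear} then gives $\bar v\in kB_i$.

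If $\bar v$ has finite order, then $\bar v\notin D_\psi B_i$, because $D_\psi B_i$ is torsion free by Lemma \ref{lem:torsion}. In this case we take $\nu=1$. If $\bar v$ has infinite order, Cramer's rule gives a linear form $\ell\colon L\to\Z$ with small coefficients that vanishes on $AL+L_{i+1}$ but not at $v$. We take $\nu=\ell(v)$, and then $\bar v\notin qB_i$ whenever $q\nmid\nu$. In both cases $\bar v\notin qD_\psi B_i$.
\end{proof}

\section{Estimating the Twisted Determinant by One Minor}

We now bound $D_\psi$, treating all its factors at once. For a matrix $B$, let $\mu(B)$ be the largest absolute value of a minor of $B$ of any size, where the empty minor is $1$.

\begin{prop}\label{prop:minor}
We have $D_\psi\le\mu(1-\psi)\le 2^h\mu(\psi)$.
\end{prop}
\begin{proof}
For each $i$, choose a set $J_i$ of $\rank\Lambda_i$ coordinates of weight $i$ such that the projection $\pi_i\colon V_i\to\Z^{J_i}$ is injective on $\Lambda_i$. It is then injective on the isolator of $\Lambda_i$, so $[\Z^{J_i}:\pi_i(\Lambda_i)]\geq\delta_i$.

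Let $J=\bigcup_i J_i$, and let $\pi\colon L\to\Z^J$ be the projection. If $a\in AL$ and the coordinates of $\pi(a)$ of weight less than $i$ vanish, then $a\in L_i$, by induction on $i$ and the choice of the $J_i$. Therefore, when $\Z^J$ is filtered by weight, the graded pieces of $\pi(AL)$ are the groups $\pi_i(\Lambda_i)$. It follows that
\[
D_\psi\le\prod_i\,[\Z^{J_i}:\pi_i(\Lambda_i)]=[\Z^J:\pi(AL)].
\]
The right side is finite, and it is the greatest common divisor of the minors of $A$ with row set $J$. So it is at most $\mu(A)$. Finally, expanding a minor of $1-\psi$ by multilinearity in its columns writes it as a signed sum of at most $2^h$ minors of $\psi$.
\end{proof}

\begin{thm}\label{thm:det}
For all $\varphi\in\Aut(G)$ and $x\in G$, the restriction of $\varphi_x$ to $L$ satisfies $D_{\varphi_x}\le C\,\Delta(\varphi,x)$.
\end{thm}
\begin{proof}
We have $\|\varphi(b_k)\|_S\le C\|\varphi\|_S$. By \eqref{eq:box}, the entries in row $j$ of the matrix of $\varphi$ have size at most $C\|\varphi\|_S^{w_j}$. Hence
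\begin{equation}\label{eq:muphi}
\mu(\varphi)\le C\,\|\varphi\|_S^d.
\end{equation}
Applied to $\varphi_x$, whose norm is at most $\|\varphi\|_S+2\|x\|_S$, this gives $\mu(\varphi_x)\le C(\|\varphi\|_S+\|x\|_S)^d$.

For the other bound, let $t=\|x\|_S$ and write $x=us$, with $u\in\Gamma$ and $s$ in a fixed transversal. The $b_j$-coordinate of $[b_l,b_k]$ vanishes unless $w_l\le w_j-w_k$. By \eqref{eq:box}, the $(j,k)$ entry of $\ad(u)$ therefore has size at most $Ct^{w_j-w_k}$. Equivalently, $P^{-1}\ad(u)P$ is bounded, where $P=\operatorname{diag}(t^{w_j})$. The same then holds for $\Inn(u)=\exp\ad(u)$. So the minor of $\Inn(u)$ with rows $I$ and columns $J$ has size at most
\[
C\,t^{\sum_{I}w_i-\sum_Jw_j}\le C\,t^e,
\]
by Lemma \ref{lem:weights}. The Cauchy--Binet formula and \eqref{eq:muphi} now give
\[
\mu(\varphi_x)\le C\,\mu(\Inn(u))\,\mu(\Inn(s))\,\mu(\varphi)\le C\,\|x\|_S^e\,\|\varphi\|_S^d.
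\]
Proposition \ref{prop:minor} finishes the proof.
\end{proof}

\section{Upper Bounds for Twisted Conjugacy Separability}

Both upper bounds follow from the next proposition. We decompose a twisted class into translates as in \cite{FT,DP}. The additional observation is that all the pieces have the same twisted determinant, so one modulus serves for all of them.

\begin{prop}\label{prop:common}
Let $y\in G\setminus[x]_\varphi$ with $\|y\|_S\le n$, and let $D=D_{\varphi_x}$. There is a prime $q\nmid D$ with $q\le C\log(n+\|x\|_S+\|\varphi\|_S)$ such that $G/qDL$ separates $y$ from $[x]_\varphi$.
\end{prop}
\begin{proof}
Let $s_1,\dots,s_r$ be a fixed transversal for $\Gamma$ in $G$. Put $x_j=s_jx\varphi(s_j)^{-1}$, and let $\psi_j$ be the restriction of $\varphi_{x_j}$ to $L$. Writing conjugators as $us_j$ with $u\in\Gamma$, we get
\[
[x]_\varphi=\bigcup_{j=1}^r\tau_{\psi_j}(L)\,x_j.
\]
Since $\varphi_{x_j}=\Inn(s_j)\circ\varphi_x\circ\Inn(s_j)^{-1}$, we have $D_{\psi_j}=D$ for all $j$.

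If $yx_j^{-1}\notin\Gamma$, then $G/\Gamma$ already separates $y$ from the $j$-th piece. For every other $j$, apply Proposition \ref{prop:modulus} to $yx_j^{-1}$ and $\psi_j$ to obtain an integer $\nu_j$. By \eqref{eq:box} and Theorem \ref{thm:det}, the integer $D\prod_j\nu_j$ is bounded in size by a fixed polynomial in $n+\|x\|_S+\|\varphi\|_S$. The least prime $q$ not dividing it has the required properties.
\end{proof}

For nilpotent groups, the quotient can be made smaller.

\begin{lemma}\label{lem:cyclic}
Let $Q$ be a finite nilpotent group, let $\psi\in\Aut(Q)$, and let $y\in Q\setminus[1]_\psi$. Then $y$ is separated from $[1]_\psi$ by a quotient of $Q$ that has prime power order and cyclic center.
\end{lemma}
\begin{proof}
Put $X=[1]_\psi$. Let $K$ be maximal among the $\psi$-invariant normal subgroups with $y\notin XK$. Passing to $Q/K$, we may assume that $K=1$. The center $Z$ of $Q$ is nontrivial, so $y\in XZ$. This means that $y$ is twisted conjugate to some $z\in Z\setminus X$.

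If $a\psi(a)^{-1}$ and $b\psi(b)^{-1}$ are central, their product is $ab\,\psi(ab)^{-1}$. So $X\cap Z$ is a subgroup. Choose a character $\chi$ of $Z$ of prime power order that is trivial on $X\cap Z$ but not at $z$. Its kernel is $\psi$-invariant, because $a\psi(a)^{-1}\in X\cap Z$ for $a\in Z$. The set $X\ker\chi$ is a union of twisted classes and misses $z$, so it misses $y$. Thus $\ker\chi=1$. Hence $Z$ is a cyclic $p$-group for some prime $p$, and the nilpotent group $Q$ is a $p$-group.
\end{proof}

\begin{thm}\label{thm:nil}
Let $N$ be an infinite, finitely generated nilpotent group with a finite generating subset $S$, and let $m=h-h(Z(N))+1$. There is a constant $C$ such that for all $\varphi\in\Aut(N)$, $x\in N$ and $n\in\N$,
\[
\Conj^\varphi_{N,x,S}(n)\le C\max\bigl\{\Delta(\varphi,x),\ \log(n+\|x\|_S+\|\varphi\|_S)\bigr\}^{m}.
\]
Hence $\Tconj_{N,S}(n)\preceq n^{dm}$, and if $c\geq 2$, then $\Conj^\varphi_{N,S}(n)\preceq n^{em}$ for every $\varphi$.
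\end{thm}
\begin{proof}
Take $G=N$, and let $y,D,q$ be as in Proposition \ref{prop:common}. Apply Lemma \ref{lem:cyclic} to $N/qDL$, the automorphism induced by $\varphi_x$, and the image of $yx^{-1}$. We obtain a quotient $Q$ that separates $y$ from $[x]_\varphi$ and is a $p$-group with cyclic center. Let $p^a$ be the largest power of $p$ dividing $qD$. Since $q\nmid D$, we have $p^a\le\max\{D,q\}$. The group $p^aL/qDL$ has order prime to $p$, so $p^aL$ maps trivially to $Q$.

The center $Z=L\cap Z(\n)$ of $\Gamma$ is a direct summand of $L$. The group $N$ acts on $Z$ unipotently and through the finite group $N/\Gamma$, hence trivially. So $Z=Z(N)\cap\Gamma$, and its rank is $h(Z(N))$. The image of $Z$ in $Q$ is central, hence cyclic, hence of order at most $p^a$. Since $L/(Z+p^aL)$ has order $p^{a(m-1)}$, we get
\[
|Q|\le[N:\Gamma]\,p^{am}\le C\max\{D,q\}^m.
\]
Theorem \ref{thm:det} gives the first claim. The other two follow, since $d\geq1$, and $e\geq 1$ when $c\geq2$.
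\end{proof}

\begin{thm}\label{thm:virt}
Let $G$ be an infinite, finitely generated virtually nilpotent group with a finite generating subset $S$. There is a constant $C$ such that for all $\varphi\in\Aut(G)$, $x\in G$ and $n\in\N$,
\[
\Conj^\varphi_{G,x,S}(n)\le C\bigl(\Delta(\varphi,x)\,\log(n+\|x\|_S+\|\varphi\|_S)\bigr)^{h}.
\]
Hence $\Tconj_{G,S}(n)\preceq (n^{d}\log 2n)^h$, and $\Conj^\varphi_{G,S}(n)\preceq (n^{e}\log 2n)^h$ for every $\varphi$.
\end{thm}
\begin{proof}
The quotient in Proposition \ref{prop:common} has order $[G:\Gamma](qD)^h$. Apply Theorem \ref{thm:det}.
\end{proof}

\section{Optimality of the Exponents}

We first prove a criterion for lower bounds, and then apply it to three families of groups.

\subsection{A criterion for semidirect products}

All our examples have the form $M\rtimes H$, where $M$ is a free abelian group of finite rank and $H\le\GL(M)$. We say that $H$ \emph{acts with $c$ levels} if the members of some basis of $M$ can be given levels in $\{1,\dots,c\}$ so that, for all $g\in H$, the map $g-1$ sends each basis vector into the span of those of higher level. In that case the affine action embeds $M\rtimes H$ in an integral block unitriangular group with $c+1$ blocks. So $M\rtimes H$ is an $\mathcal F$-group of class at most $c$.

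\begin{lemma}\label{lem:criterion}
Let $G=M\rtimes H$ with $H$ finitely generated. Let $g,x_0\in H$ and $b,b'\in M$, and let $k,a,r\geq1$ be integers. Suppose that:
\begin{enumerate}
\item[(a)] $g^n$ has length $O(n^{1/k})$;
\item[(b)] for every prime $p$, the class of $b$ in $M/(g^px_0-1)M$ has order $p^a$, and $p^{a-1}b=\pm b'$ in this group;
\item[(c)] there are linearly independent linear forms $\lambda_1,\dots,\lambda_r$ on $M$ such that each map $v\mapsto\lambda_i(v)b$ is a rational linear combination of elements of $H$.
\end{enumerate}
Then $n^{kar}\preceq\Conj_{G,S}(n)$.
\end{lemma}
\begin{proof}
After scaling, we may assume that the $\lambda_i$ and the combinations in (c) are integral. Let $p$ be a prime so large that the $\lambda_i$ are independent modulo $p$, and let $x=g^px_0$. We have
\[
(u,f)(0,x)(u,f)^{-1}=(u-fxf^{-1}u,\ fxf^{-1}),
\]
so $(v,x)$ is conjugate to $(0,x)$ exactly when $v\in(x-1)M$. By (b), the elements $(b',x)$ and $(0,x)$ are not conjugate. By (a), both have length $O(p^{1/k})$.

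Suppose that they remain non-conjugate in a finite quotient $G/K$, and let $M_0=K\cap M$. The order of $b$ modulo $M_0$ is divisible by $p^a$. Otherwise $p^{a-1}b\in\Z p^ab+M_0$, which would give $b'\in(x-1)M+M_0$. Since $M_0$ is $H$-invariant, every $v\in M_0$ satisfies $\lambda_i(v)b\in M_0$, and hence $p^a\mid\lambda_i(v)$. The map $(\lambda_i)\colon M\to(\Z/p^a\Z)^r$ is onto, so $|G/K|\geq p^{ar}$. The lemma follows by Bertrand's postulate.
\end{proof}

Condition (b) will come from a bidiagonal system of linear equations. Systems of this kind were used by Bridson and Riley \cite{BR} in their study of conjugator length.

\subsection{Groups of fixed class}

To reach the bound $\frac12(c-1)h^2$, an element $g$ deep in the lower central series must map about half of the coordinates onto the other half. The generators that make $g$ deep, and those that provide (c), must therefore take up a negligible part of the Hirsch length. A tensor product achieves this.

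For members $a,b$ of a given basis, let $E(a,b)$ be the endomorphism that sends $a$ to $b$ and the other basis vectors to $0$. Fix $\ell,s\geq2$ and put $t=s^2$. Let $U=U_1\oplus\dots\oplus U_\ell$, where $U_1$ has basis $u_1,\dots,u_s$, the summand $U_\ell$ has basis $v_1,\dots,v_s$, and the other summands have rank $1$. Let $W$ have basis $f_1,\dots,f_t$. Put
\[
I=\sum_{i=1}^sE(u_i,v_i),\qquad J=\sum_{i=1}^{s-1}E(u_i,v_{i+1}),\qquad \sigma=\sum_{j=1}^{t-1}E(f_j,f_{j+1}),
\]
and define automorphisms of $U\otimes W$ by
\begin{equation}\label{eq:gx}
g=1+I\otimes1,\qquad x_0=1+J\otimes1+E(u_s,v_1)\otimes\sigma.
\end{equation}
Any product of two of $I$, $J$, $E(u_s,v_1)$ is zero, so $g^px_0-1=(pI+J)\otimes1+E(u_s,v_1)\otimes\sigma$. Write $y_{(j-1)s+i}=v_i\otimes f_j$ and $y_{st+1}=0$. The image of $g^px_0-1$ is spanned by the vectors
\begin{equation}\label{eq:chain}
p\,y_i+y_{i+1},\qquad 1\le i\le st.
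\end{equation}
Modulo these vectors, $y_i=(-p)^{i-1}y_1$, and $y_1$ has order $p^{st}$.

Let $F$ be the group of all $f\in\GL(U)$ with $(f-1)U_i\subseteq\bigoplus_{j>i}U_j$ for every $i$. It acts on the first tensor factor. Each $1+E(u_i,v_i)$ is an iterated commutator of $\ell-1$ elementary matrices in $F$, so $g\in\gamma_{\ell-1}(F)$. Thus condition (a) holds with $k=\ell-1$.

\begin{prop}\label{prop:vnexample}
Fix $c\geq2$. For every $s\geq 2$ there is a finitely generated virtually nilpotent group $G$ of class at most $c$ and Hirsch length $2s^3+O(s^2)$ with
\[
n^{(c-1)(s^3-1)(2s^3-s^2)}\preceq\Conj_{G,S}(n).
\]
\end{prop}
\begin{proof}
Take $\ell=c$ and $M=U\otimes W$. Let $\Sigma$ be the $\Z$-span of the $t$ maps $E(f_j,f_{j+1})$, with indices taken modulo $t$. Then $T=1+E(u_s,v_1)\otimes\Sigma$ is a free abelian group of rank $t$ that commutes with $F$, and $g,x_0\in FT$.

Let $\Phi_1\le\GL(U)$ be the group of signed permutations of $v_2,\dots,v_s$ that fix the other basis vectors. Let $\Phi_2\le\GL(W)$ be generated by the sign changes and the cyclic shift of the $f_j$. The finite group $\Phi_1\times\Phi_2$ acts on $M$ and normalizes both $F$ and $T$. Let $H$ be generated by $F$, $T$, $\Phi_1$ and $\Phi_2$, and let $G=M\rtimes H$. The finite index subgroup $FT$ of $H$ acts with $c$ levels, where $U_i\otimes W$ has level $i$. The rank of $M$ is $(2s+c-2)t$, and $h(FT)\le(2s+c)^2+t$. This gives the class and the Hirsch length.

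By \eqref{eq:chain}, condition (b) holds with $b=y_2=v_2\otimes f_1$, $b'=y_{st}$ and $a=st-1$. The rational span of $F$ contains every $E(u_i,v_2)$, that of $\Phi_1$ contains $E(v_i,v_2)$ for $i\geq2$, and that of $\Phi_2$ contains every $E(f_j,f_1)$. Taking tensor products gives condition (c) with $r=(2s-1)t$. Apply Lemma \ref{lem:criterion}.
\end{proof}

The finite groups can be replaced by unipotent ones, at the cost of two more levels.

\begin{prop}\label{prop:nilexample}
Fix $c\geq4$. For every $s\geq2$ there is an $\mathcal F$-group $N$ of class at most $c$ and Hirsch length $2s^3+O(s^2)$, whose abelianization has rank at least $s^3$, with
\[
n^{2(c-3)s^6}\preceq\Conj_{N,S}(n).
\]
\end{prop}
\begin{proof}
Take $\ell=c-2$. Enlarge $U$ by adding a basis vector $u_0$ to $U_1$ and a new summand $U_{\ell+1}=\Z v_0$, and define $F$ as before for the enlarged sum. Enlarge $W$ by a basis vector $f_0$. Let $M$ be the tensor product of the enlarged groups, and put $z=v_0\otimes f_0$. We keep the formulas for $I$, $J$, $\sigma$ and $g$, so (a) holds with $k=c-3$.

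Let $\mathcal B$ be the $\Z$-span of the maps $E(f_j,f_0)$ with $1\le j\le t$, and let $F'=1+\mathcal B$ act on the second factor. Let $\mathcal E$ be the $\Z$-span of the four maps $E(u_i,v_j)$ with $i\in\{0,s\}$ and $j\in\{0,1\}$, and let $\Sigma=\Z\sigma+\Z E(f_1,f_1)+\mathcal B$. For $f\in F$, $E\in\mathcal E$, $\beta\in\mathcal B$ and $\rho\in\Sigma$ we have
\[
fEf^{-1}=fE\in\mathcal E,\qquad (1+\beta)\rho(1+\beta)^{-1}=\rho+\beta\rho\in\Sigma.
\]
Since $\mathcal E^2=0$, the set $T=1+\mathcal E\otimes\Sigma$ is an abelian group of rank at most $4(t+2)$, and it is normalized by $F$ and $F'$. Let $H=TFF'$ and $N=M\rtimes H$. Give $U_i\otimes f_j$ level $i$ if $j\geq1$, and level $i+1$ if $j=0$. Then $H$ acts with $c$ levels. The rank of $M$ is $(2s+\ell)(t+1)$, and $h(H)=O(s^2)$. The coordinates of level $1$ define a morphism from $N$ onto $\Z^{(s+1)t}$.

Replace the element $x_0$ of \eqref{eq:gx} by
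\[
x_0+E(u_0,v_1)\otimes E(f_1,f_1)+E(u_0,v_0)\otimes E(f_1,f_0),
\]
which lies in $FT$. The image of $g^px_0-1$ is now spanned by the vectors \eqref{eq:chain}, by $y_1+z$, and by some vectors in the span of $v_1\otimes f_0,\dots,v_s\otimes f_0$. Hence (b) holds with $b=z$, $b'=y_{st}$ and $a=st$. For $1\le i\le s$ and $1\le j\le t$, the maps $E(u_i,v_0)\otimes E(f_j,f_0)$ and $E(v_i,v_0)\otimes E(f_j,f_0)$ have the form $(f-1)(f'-1)$ with $f\in F$ and $f'\in F'$. So (c) holds with $r=2st$, and Lemma \ref{lem:criterion} applies.
\end{proof}

\subsection{Groups of large class}

The preceding examples have Hirsch length at least quadratic in the class. The next family covers the remaining range, with a smaller constant.

\begin{prop}\label{prop:large}
For all $k,t\geq1$ there is an $\mathcal F$-group $N$ of class at most $2k+1$ and Hirsch length at most $8kt+3$ with $n^{k^3t^2}\preceq\Conj_{N,S}(n)$.
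\end{prop}
\begin{proof}
Let $R=\Z[y]/(y^{2kt})$ and $Y=y^t$. Let $F\le\GL(R)$ be generated by the multiplications by the units in $1+YR$, together with the ring automorphism $\alpha\colon y\mapsto y+y^{t+1}$, which normalizes them. Then $h(F)\le 2kt$. Since $(\alpha-1)y^j$ equals $jy^{j+t}$ plus higher terms, we have $(\alpha-1)^{k-1}YR_\Q=Y^kR_\Q$. The logarithm maps $1+YR$ onto a lattice in $YR_\Q$ and commutes with $\alpha$. So a positive power of $g=1+Y^k$ lies in $\gamma_k(F)$, which gives (a).

Let $M=\Z a_0\oplus\dots\oplus\Z a_{kt}\oplus R\oplus\Z z$, where $F$ fixes $z$ and the $a_i$. Let $\Theta$ be the group of endomorphisms $\theta$ of $M$ that vanish on $R\oplus\Z z$ and satisfy $\theta(a_0)\in R\oplus\Z z$ and $\theta(a_i)\in\Z z$ for $i\geq1$. Then $T=1+\Theta$ is abelian of rank $3kt+1$ and is normalized by $F$. Let $H=TF$ and $N=M\rtimes H$, so that $h(N)\le 8kt+3$. Give the $a_i$ level $1$, give $z$ level $2$, and give $y^j$ level $2+\lfloor j/t\rfloor$. Then $H$ acts with $2k+1$ levels.

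Let $\theta\in\Theta$ send $a_0$ to $Y^k+z$ and the other $a_i$ to $0$, and let $x_0=(1+Y^ky)(1+\theta)$. As $Y^{2k}=0$, the image of $g^px_0-1$ is $Y^k(p+y)R+\Z(Y^k+z)$. Moreover,
\[
Y^kR/Y^k(p+y)R\cong\Z[y]/(y^{kt},\,p+y)\cong\Z/p^{kt}\Z.
\]
So (b) holds with $b=z$, $b'=y^{2kt-1}$ and $a=kt$. The maps $E(a_i,z)\in\Theta$ give (c) with $r=kt$.
\end{proof}

We can now compare the upper and lower bounds.

\begin{thm}\label{thm:optimal}
\leavevmode
\begin{enumerate}
\item[(i)] For every $c\geq 2$, we have $\Evn(c,h)=(1+o(1))\,\frac{c-1}{2}\,h^2$ as $h\to\infty$.
\item[(ii)] For every $c\geq 4$, we have $(1-o(1))\,\frac{c-3}{2}\,h^2\le\Enil(c,h)\le\frac{c-2}{2}\,h^2+h$ as $h\to\infty$.
\item[(iii)] For all $3\le c\le h$, we have $22^{-3}\,c\,h^2\le\Enil(c,h)\le\Evn(c,h)\le \frac12\,c\,h^2$.
\item[(iv)] For every $\varepsilon>0$, some $\mathcal F$-group $N$ satisfies $n^{(1-\varepsilon)dh}\preceq\Conj_{N,S}(n)$, where $d$ and $h$ are the invariants of $N$.
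\end{enumerate}
\end{thm}
\begin{proof}
Theorem \ref{thm:virt} and Lemma \ref{lem:weights} give $\Evn(c,h)\le\frac12(c-1)h^2$. This proves the upper bounds in (i) and (iii), and the one in (ii) for groups of class less than $c$. Now let $N$ have class exactly $c\geq4$ and Hirsch length $h$. Put $r=\dim\gamma_c(\n)\geq1$ and $a=\frac12(c-2)h\geq h$. At most $r$ terms of $e$ equal $c-1$, so $e\le a+r$. Since $\gamma_c(\n)$ is central, $m\le h-r+1$. The product $(a+r)(h-r+1)$ decreases for $r\geq1$, so $em\le(a+1)h$. Theorem \ref{thm:nil} gives the upper bound in (ii).

For the lower bounds in (i) and (ii), use Propositions \ref{prop:vnexample} and \ref{prop:nilexample} with the largest $s$ for which the Hirsch length is at most $h$. Then $2s^3=(1+o(1))h$.

For (iii) with $h\geq11$, apply Proposition \ref{prop:large} with $k=\min\{\lfloor(c-1)/2\rfloor,\lfloor h/11\rfloor\}$ and $t=\lfloor h/(11k)\rfloor$. We have $2k+1\le c$ and $8kt+3\le h$, while $k\geq c/22$ and $kt\geq h/22$. For $h<11$ use $H_3(\Z)$, which has degree $3$ (see \cite{Pengitore} or Theorem \ref{thm:heis}).

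For (iv), the group of Proposition \ref{prop:nilexample} has at least $s^3$ weights equal to $1$, so $d\le ch-(c-1)s^3$. Hence $dh\le(c+1+o(1))\,2s^6$ as $s\to\infty$. Choose $c$ with $(c-3)/(c+1)>1-\varepsilon$, and then choose $s$ large.
\end{proof}

\section{Examples of Class Two}

Throughout this section, $N$ is an $\mathcal F$-group of class $2$, and $Z\supseteq[N,N]$ is a central subgroup such that $V=N/Z$ is torsion free. The commutators of $x$ with elements of $N$ form a subgroup $[x,N]\le Z$, and $[x]=[x,N]\,x$. For a character $\lambda\colon Z\to\Q/\Z$, let $\rad\lambda\le V$ be the radical of the alternating form $\lambda([\cdot,\cdot])$, and put
\[
\rho(\lambda)=\ord(\lambda)\,[V:\rad\lambda].
\]
The following lemma plays the role that the translation to Lie rings plays in \cite{DV}.

\begin{lemma}\label{lem:twostep}
For $z\in Z\setminus[x,N]$, the number $\D_N([x],zx)$ is the minimum of $\rho(\lambda)$ over the characters $\lambda$ that vanish on $[x,N]$ but not at $z$.
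\end{lemma}
\begin{proof}
If a finite quotient $N/K$ separates $zx$ from $[x]$, then some such $\lambda$ also vanishes on $K\cap Z$. Since $[K,N]\le K\cap Z$, the image of $K$ in $V$ lies in $\rad\lambda$. Hence $[N:K]\geq\rho(\lambda)$.

Conversely, given $\lambda$, the preimage of $\rad\lambda$ in $N/\ker\lambda$ is central. As $\rad\lambda$ is free abelian, this preimage splits as $(Z/\ker\lambda)\times R$. The quotient of $N/\ker\lambda$ by $R$ has order $\rho(\lambda)$. In it, $x$ is central and $z$ is nontrivial.
\end{proof}

\subsection{Powers of the Heisenberg group}

Let $H_3(\Z)$ have its standard generators $a,b$. We identify the center $Z$ of $H_3(\Z)^k$ with $\Z^k$, and write $z_1,\dots,z_k$ for its standard basis.

\begin{thm}\label{thm:heis}
Let $k\geq1$ and $N=H_3(\Z)^k$. Then $\Conj_{N,S}(n)\approx n^3$. On the other hand:
\begin{enumerate}
\item[(i)] the automorphism $\varphi(g_1,\dots,g_k)=(g_2,\dots,g_k,g_1)$ satisfies $n^{2k+1}\preceq\Conj^\varphi_{N,S}(n)$;
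\item[(ii)] $N$ has a subgroup $N'$ of index $2$ with $n^{2k+1}\preceq\Conj_{N',S'}(n)$.
\end{enumerate}
\end{thm}
\begin{proof}
(i) Two elements of $N$ are $\varphi$-twisted conjugate exactly when the ordered products of their components are conjugate in $H_3(\Z)$. Let $p$ be a prime and let $x=(a^p,1,\dots,1)$. For $v\in Z$, we have $vx\in[x]_\varphi$ exactly when $v$ lies in the subgroup $Z_0=\{v : p\mid\sum_i v_i\}$, which has index $p$. If $N/K$ separates $z_1x$ from $[x]_\varphi$, then $z_1\notin Z_0+(K\cap Z)$, so $K\cap Z\le Z_0$. Taking commutators with the $2k$ generators shows that the image of $K$ in $N/Z=\Z^{2k}$ lies in $p\Z^{2k}$. Thus $[N:K]\geq p^{2k+1}$, and (i) follows by Bertrand's postulate.

For $k=1$, part (i) and Theorem \ref{thm:nil} give $\Conj_{N,S}(n)\approx n^3$. The same holds for every $k$. Indeed, non-conjugate elements are non-conjugate in some factor, and a quotient separating the classes of two elements of one factor restricts to such a quotient of that factor.

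(ii) Let $N'$ consist of the elements in which the total exponent of $b$, summed over the $k$ factors, is even. For $x=(a^{2^j},\dots,a^{2^j})$ we have $[x,N']=\{2^jv : \sum_iv_i\text{ is even}\}$. Let $\lambda$ vanish on this subgroup but not at $z=2^jz_1$. Then $2^j\lambda(z_i)=1/2$ for all $i$, so each $\lambda(z_i)$ has order $2^{j+1}$. Since $N'/Z$ contains $2\Z^{2k}$, the radical of $\lambda$ lies in $2^j\Z^{2k}$. Thus $\rho(\lambda)\geq 2^{j+1}2^{2kj-1}=2^{j(2k+1)}$. As $x$ and $zx$ have length $O(2^j)$, Lemma \ref{lem:twostep} proves (ii).
\end{proof}

\subsection{Groups attached to hypersurfaces}

Let $f\in\Z[T_0,\dots,T_r]$, with $r\geq1$, be a form of degree $\delta\geq1$ whose coefficients have no common factor. Put
\[
\sigma=2r+3,\qquad\gamma=(\sigma+2)\max\{\delta,r+2\},\qquad\alpha=(\gamma+1)\sigma.
\]
Let $\cP_j$ be the group of integral forms of degree $j$, and let
\[
X=\Z^{r+1}\oplus\Z,\qquad Y=\Bigl(\bigoplus_{i<j}\cP_{\gamma-1}\Bigr)\oplus\cP_\gamma,\qquad Z=\cP_\gamma/f\cP_{\gamma-\delta}.
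\]
The group $Z$ is torsion free by Gauss's lemma. Define a bilinear map $\beta\colon X\times Y\to Z$ by
\[
\beta\bigl((a,t),((g_{ij}),g)\bigr)=\sum_{i<j}(a_iT_j-a_jT_i)\,g_{ij}+t\,g.
\]
Let $N_f$ be the set $X\times Y\times Z$ with the product
\[
(\xi,\eta,z)(\xi',\eta',z')=(\xi+\xi',\ \eta+\eta',\ z+z'+\beta(\xi,\eta')).
\]
It is an $\mathcal F$-group of class $2$. Let $S$ consist of the standard bases of $X$ and $Y$ and a basis of $Z$. For $x=(\xi,\eta,z)$ and a character $\lambda$ of $Z$, we have
\begin{equation}\label{eq:rho}
[x,N_f]=\beta(\xi,Y)+\beta(X,\eta),\qquad \rho(\lambda)=\ord(\lambda)\,[X:X_\lambda]^2\le\ord(\lambda)^{\sigma+2},
\end{equation}
where $X_\lambda=\{\xi'\in X:\lambda(\beta(\xi',Y))=0\}$.

Let $a\in\Z^{r+1}$ be primitive, say $\sum_i c_ia_i=1$. An integral linear form $\sum_j l_jT_j$ that vanishes at $a$ equals $\sum_{i,j}c_il_j(a_iT_j-a_jT_i)$. After an integral change of coordinates taking $a$ to $(1,0,\dots,0)$, we see that evaluation at $a$ maps each $\cP_j$ onto $\Z$, and that its kernel $I_a$ in $\cP_\gamma$ is spanned by the products of the forms $a_iT_j-a_jT_i$ with monomials. Thus $\beta((a,0),Y)$ is the image of $I_a$ in $Z$, and
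\begin{equation}\label{eq:eval}
Z/\beta((a,0),Y)\cong\Z/f(a)\Z.
\end{equation}

Call $|a|$ the \emph{height} of $a$. Let $\theta(n)$ be the largest height, not exceeding $n$, of a primitive zero of $f$, and let $\theta(n)=1$ if there is no such zero.

\begin{prop}\label{prop:hyper}
There is a constant $C$ such that:
\begin{enumerate}
\item[(i)] $\Conj_{N_f,S}(C|a|)\geq|a|^\alpha$ for every primitive zero $a$ of $f$;
\item[(ii)] $\Conj_{N_f,S}(n)\le C\,n^\gamma\,\theta(n)^{\alpha-\gamma}$ for every $n$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Choose a prime $p$ with $|a|^{\gamma+1}\le p\le2|a|^{\gamma+1}$. The equation $g(a)=p$ has a solution $g\in\cP_\gamma$. It also has a real solution with coefficients of size at most $2|a|$, namely a multiple of $T_i^\gamma$ where $|a_i|=|a|$. Since $I_a$ is spanned by a bounded number of forms with coefficients of size at most $|a|$, rounding gives an integral solution $g$ with $|g|\le C|a|$.

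Let $x$ be an element of length at most $C|a|$ with $\xi=(a,0)$ and $\eta=(0,g)$. By \eqref{eq:rho} and \eqref{eq:eval}, evaluation at $a$ identifies $Z/[x,N_f]$ with $\Z/p\Z$. Let $z=T_i^\gamma$, where $p\nmid a_i$. Every character $\lambda$ as in Lemma \ref{lem:twostep} is a nonzero multiple of evaluation at $a$ modulo $p$. So $(a',t)\in X_\lambda$ exactly when $p\mid t$ and $a'$ is proportional to $a$ modulo $p$. Hence $[X:X_\lambda]=p^{r+1}$ and $\D_{N_f}([x],zx)=p^\sigma\geq|a|^\alpha$.

(ii) Let $x,y$ be non-conjugate elements of length at most $n$. If $y\notin Zx$, a cyclic quotient of order $O(\log 2n)$ separates them. So let $y=zx$, where $z\in Z$ has coordinates of size $O(n^2)$, and put $B=Z/[x,N_f]$. If $z$ has infinite order in $B$, then, as in Proposition \ref{prop:modulus}, some character of $B$ of prime order $O(\log 2n)$ is nonzero at $z$, and \eqref{eq:rho} gives the bound.

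Otherwise, let $\epsilon$ be the exponent of the torsion subgroup of $B$. This subgroup is a direct summand, so some character $\lambda$ of $B$ of order dividing $\epsilon$ is nonzero at $z$. Let $\xi=(a',t)$ and $\eta$ be the first two components of $x$. Their coordinates have size at most $n$. There are four cases.
\begin{enumerate}
\item If $t\neq0$, then $tZ\le[x,N_f]$, so $\epsilon\le n$.
\item If $\xi=0$, then $[x,N_f]$ is generated by $r+2$ vectors of size $O(n)$, so $\epsilon\le Cn^{r+2}$.
\item If $\xi=(ja,0)$ with $j\geq1$, $a$ primitive and $f(a)\neq0$, then $\epsilon\le j\,|f(a)|\le Cn^\delta$ by \eqref{eq:eval}.
\item Let $\xi=(ja,0)$ with $j\geq1$, $a$ primitive and $f(a)=0$. Evaluation at $a$ maps $[x,N_f]$ onto $P\Z$ for some $0\le P\le Cn|a|^\gamma$, and the kernel of $B\to\Z/P\Z$ is killed by $j$. So $\epsilon\le Cjn|a|^\gamma$.
\end{enumerate}
In the first three cases, \eqref{eq:rho} gives $\rho(\lambda)\le Cn^\gamma$. In the fourth, $X_\lambda$ contains $\xi$ and $\epsilon X$, so $[X:X_\lambda]\le j\epsilon^{r+1}$. Using $j\le n/|a|$ and $2\sigma+2\le\gamma\le\alpha$, we obtain
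\[
\rho(\lambda)\le j^2\epsilon^\sigma\le C\,(n/|a|)^{2\sigma+2}\,|a|^\alpha\le C\,n^\gamma|a|^{\alpha-\gamma}\le C\,n^\gamma\,\theta(n)^{\alpha-\gamma}.
\]
Lemma \ref{lem:twostep} finishes the proof.
\end{proof}

\begin{thm}\label{thm:wild}
\leavevmode
\begin{enumerate}
\item[(i)] There is an $\mathcal F$-group $N$ of class $2$ such that $\Conj_{N,S}(n)\not\approx n^a(\log 2n)^b$ for all real $a,b$.
\item[(ii)] From a polynomial $g$ with integer coefficients one can compute a finite presentation of an $\mathcal F$-group $N$ of class $2$, and integers $\alpha>2\gamma>0$, such that $\Conj_{N,S}(n)\approx n^\alpha$ if $g$ has a rational zero and $\Conj_{N,S}(n)\preceq n^\gamma$ otherwise.
\end{enumerate}
\end{thm}
\begin{proof}
(i) Let $f$ be the cubic form defining the elliptic curve $y^2+y=x^3-x$. Its group of rational points is infinite cyclic \cite[curve 37A1]{Cremona}. The height of a rational point is comparable to the $3/2$ power of the height of its $x$-coordinate. By the theory of canonical heights \cite[VIII.9]{Silverman}, the $j$-th multiple of a generator therefore has height $\exp(\omega j^2+O(1))$ for some $\omega>0$. Taking $n$ close to $\exp(\omega(j^2+j))$ shows that $\liminf\theta(n)/n=0$. Proposition \ref{prop:hyper} now gives
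\[
0=\liminf_{n\to\infty}\frac{\Conj_{N_f,S}(n)}{n^\alpha}<\limsup_{n\to\infty}\frac{\Conj_{N_f,S}(n)}{n^\alpha}<\infty.
\]
No function equivalent to $n^a(\log 2n)^b$ has this property.

(ii) We first replace $g$ by a form. That this can be done is known, and is attributed to R.~M.~Robinson (see \cite{Smorynski}); we include an argument. We may assume that $g$ is a nonconstant polynomial in $k$ variables. For rational $v$, the number $2v^2-1$ is nonzero, and it can be made arbitrarily small. So every rational number has the form $u/(2v^2-1)$ with $u,v\in\Q\cap[-1,1]$. Substitute $u_i/(2v_i^2-1)$ for the $i$-th variable of $g$, clear denominators, and homogenize with a variable $T_0$. Let $g^*$ be the resulting form, and put
\[
q=2k\,T_0^2-\sum_{i=1}^k(u_i^2+v_i^2)-\sum_{j=1}^4y_j^2,\qquad f=(g^*)^4+q^{2\deg g^*}.
\]
A nontrivial rational zero of $f$ has $g^*=q=0$, hence $T_0\neq0$, and so it yields a rational zero of $g$. Conversely, a rational zero of $g$ yields a zero of $f$ with $T_0=1$, by the four square theorem.

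Divide $f$ by the greatest common divisor of its coefficients, regard it as a form in one additional variable, and let $N=N_f$. A presentation of $N$ can be computed from $f$. If $g$ has no rational zero, then the only primitive zeros of $f$ are $\pm(0,\dots,0,1)$, so $\theta(n)=1$ for all $n$. If $g$ has a rational zero, then varying the additional coordinate gives primitive zeros of $f$ of every large height. In both cases Proposition \ref{prop:hyper} gives the claim.
\end{proof}

\section{Further Questions}\label{sec:questions}

Theorem \ref{thm:optimal} determines the leading constant for virtually nilpotent groups of every class $c\geq2$, and \cite{DV} settles nilpotent groups of class $2$. For nilpotent groups of class $c\geq4$, our bounds differ by the factor $(c-2)/(c-3)$. For $c=3$ we obtain only the order of magnitude.

\begin{ques}
For fixed $c\geq3$, does $\Enil(c,h)/h^2$ converge, and to what limit?
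\end{ques}

Lemma \ref{lem:weights} and Theorems \ref{thm:nil} and \ref{thm:optimal} place $\Enil(h,h)/h^3$ between $22^{-3}$ and $1/4$.

\begin{ques}
What is the best constant in the cubic bound in terms of the Hirsch length alone?
\end{ques}

In Theorem \ref{thm:virt} the polynomial and logarithmic terms are multiplied, whereas in Theorem \ref{thm:nil} only the larger of them counts.

\begin{ques}
Can the product in Theorem \ref{thm:virt} be replaced by a maximum?
\end{ques}

\end{document}
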